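\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\PROOF}{\noindent{\em Proof}\,: }
\newcommand{\QED}{\hfill$\diamond$\medskip}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Completely integrable geodesic flows from isotropic level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the geodesic flows found by Paternain and Spatzier,
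including those of the Eschenburg spaces and the Gromoll--Meyer sphere, are
completely integrable. The level sets of Thimm's functions are all isotropic,
and this makes their independence on the quotient automatic.
\end{abstract}

\section{\em Introduction}

The geodesic flow of a Riemannian $d$-manifold $M$ is the Hamiltonian flow on
$T^*M$ of the energy $\frac12|p|^2$. It is {\em completely integrable} if there
are $d$ smooth functions on $T^*M$ which Poisson commute with the energy and
with each other, and which have independent differentials almost everywhere.
Thimm \cite{T} obtained such functions on Grassmannians from chains of
subgroups, and Guillemin and Sternberg \cite{GS1} explained his method in terms
of multiplicity free actions. Paternain and Spatzier \cite{PS} carried it beyond
homogeneous spaces. They present their results as a series of examples, which we
collect in one statement.

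\begin{Theorem}\label{main}
The following manifolds have completely integrable geodesic flows.
\begin{enumerate}
\item[{\bf a)}] The Eschenburg spaces $SU(3)/U$, where $U$ is any circle in
$SU(3)\times SU(3)$ acting freely, and the Gromoll--Meyer sphere, with the
metrics induced by bi-invariant metrics.
\item[{\bf b)}] $SU(3)/T^2$ and $SO(n+1)/SO(n-1)$, with any invariant metric.
\item[{\bf c)}] $X\times_{S^1}N$ with the submersion metric, where $N$ is a
surface of revolution, $S^1$ acts freely and isometrically on $X$, and the
geodesic flow of $X$ is completely integrable by $S^1$-invariant functions.
\item[{\bf d)}] $\CP^n\#-\CP^n$ and, for $n$ odd, $\CP^n\#\CP^n$, with the
metrics of \cite{C,PS} described in Section 5.
\end{enumerate}
In {\bf a)} and {\bf b)} the integrals are real analytic and polynomial in the
momenta.
\end{Theorem}

This is slightly more than is stated in \cite{PS}. There {\bf a)} is proved for
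one family of circles, and {\bf b)} is deduced from a dimension criterion, which
we do not need, under an extra assumption on the geodesics.

The difficult part is {\bf a)}. Commuting functions on $T^*G$ descend easily to
a quotient $T^*(G/U)$, but they might become dependent there. In \cite{PS} this
is excluded by evaluating their differentials on specially chosen vectors, with
a computer in the case of the exotic sphere. Bazaikin \cite{Ba} later estimated
the number of independent integrals on a biquotient and applied the estimate to
positively curved examples. Bolsinov and Jovanovi\'c \cite{BJ} treated all
quotients $K\backslash G/H$ through noncommutative integrability. The shortest
earlier route to {\bf a)} known to us is due to Jovanovi\'c \cite{J}; see also
Zung \cite{Z}. It applies to every biquotient whose horizontal space contains a
regular element of the Lie algebra, a condition which for the exotic sphere is
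read off from the calculation in \cite{PS}. It uses generalized action-angle
coordinates, a decomposition into domains where orbits are dense in tori, and
the patching of countably many bump functions. The resulting commuting integrals
are only $C^\infty$.

Our argument needs no regularity condition, rank computation, action-angle
coordinates or patching. We let the chain of subgroups of $G\times G$ end at $U$
itself, and show that the symplectic form vanishes along {\em every} level set
of the Thimm functions on the quotient. Such a set has dimension at most
$d=\dim G/U$, so $d$ of the functions are independent.

For the Gelfand--Cetlin system on a unitary coadjoint orbit, the isotropy of all
fibers is a theorem of Cho, Kim and Oh \cite{CKO} and of Bouloc, Miranda and Zung
\cite{BMZ}; see \cite{CK} for orthogonal orbits and \cite{Bo} for polygon
spaces. Our step by step comparison of orbit forms follows the idea of
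\cite{CKO}. What we add is its use on $T^*G$ to dispose of the independence
problem for biquotients.

We prove the isotropy in Section 2 and pass to the quotient in Section 3. In
Section 4 we write down the chains for {\bf a)} and {\bf b)}. In Section 5 we
prove {\bf c)} and observe that {\bf d)} is a special case of it, so that no
integrals have to be glued.

\section{\em Level sets in the Thimm method}

Manifolds are connected, and the groups that act are compact and connected.
Write $\theta$ for the tautological form of a cotangent bundle and
$\omega=-d\theta$. An action of $K$ on $Q$ lifts to $T^*Q$, with the equivariant
moment map $\Phi:T^*Q\to\fk^*$ given by $\Phi(p)(\xi)=p(\xi\cdot x)$ for
$p\in T_x^*Q$. By Noether's theorem, a $K$-invariant function commutes with every
function of $\Phi$. Each coadjoint orbit carries the Kirillov--Kostant form
$\Omega$, and for $\xi,\eta\in\fk$ we have the standard formulas
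\begin{equation}\label{forms}
\omega(\xi\cdot p,\eta\cdot p)=\Phi(p)([\xi,\eta]),\qquad
\Omega(\xi\cdot\lambda,\eta\cdot\lambda)=\lambda([\xi,\eta]).
\end{equation}
A {\em Casimir} of $K$ is an invariant polynomial on $\fk^*$. The Casimirs
separate coadjoint orbits, by polynomial approximation and averaging.

We call a pair $K\supset H$ {\em multiplicity free} if, for all coadjoint orbits
$\cO\subset\fk^*$ and $\cO'\subset\fh^*$, the set
\[ \{\lambda\in\cO \mid \lambda|_{\fh}\in\cO'\} \]
is a finite union of $H$-orbits. Singular orbits are included. This property
depends only on the pair of Lie algebras and is preserved by direct products. It
is obvious if $H=K$ or if $K$ is a torus. The other pairs we need are classical
(cf.\ \cite{GS2}).

\begin{Lemma}\label{pairs}
The pairs $SO(n+1)\supset SO(n)$ and $SU(n+1)\supset S(U(n)\times U(1))$ are
multiplicity free.
\end{Lemma}

\PROOF Identify the Lie algebras with their duals by the trace form. An element
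of $\fk$ is a skew-adjoint real or complex matrix
\[ A=\begin{pmatrix} B& z\\ -z^*& c\end{pmatrix}, \]
and restriction to $\fh$ replaces $z$ by $0$. Let $A$ and $A'$ belong to the set
in the definition. After conjugating by $H$ we may assume that they differ only
in their columns $z$ and $z'$. For large $t$,
\[ \frac{\det(t-A)}{\det(t-B)}=t-c+z^*(t-B)^{-1}z
   =t-c+\sum_{k\ge0}\frac{z^*B^kz}{t^{k+1}}. \]
The left side is the same for $A$ and $A'$. As $B^*=-B$, the sequences $(B^kz)$
and $(B^kz')$ therefore have the same inner products. Thus $B^kz\mapsto B^kz'$
defines an isometry between their spans which commutes with $B$. The restrictions
of $B$ to the two orthogonal complements are skew-adjoint and have the same
characteristic polynomial, so they too are conjugate by an isometry. We obtain an
orthogonal, respectively unitary, matrix $g$ with $gB=Bg$ and $gz=z'$. Then
$\diag(g,1)$ conjugates $A$ to $A'$. In the real case this leaves at most two
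$SO(n)$-orbits. In the complex case a scalar multiple of $\diag(g,1)$ lies in
$H$, and there is one orbit. \QED

Now let $G\times G$ act on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. Consider a
{\em multiplicity free chain}
\[ G\times G=K_0\supset K_1\supset\dots\supset K_l=U, \]
that is, one in which each pair $K_i\supset K_{i+1}$ is multiplicity free. Let
$\Phi_i:T^*G\to\fk_i^*$ be the moment maps, so that $\Phi_{i+1}(p)$ is the
restriction of $\Phi_i(p)$ to $\fk_{i+1}$. The {\em Thimm functions} are the
functions $c\circ\Phi_i$, where $c$ is a Casimir of $K_i$ and $0\le i\le l$.

The function $c\circ\Phi_i$ is $K_j$-invariant for every $j\ge i$, and hence
commutes with all functions of $\Phi_j$. So the Thimm functions are $U$-invariant
and commute with each other \cite{T}. The energy of a bi-invariant metric is one
of them, since it equals $\frac14|\Phi_0|^2$.

\begin{Proposition}\label{isotropic}
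Let $S\subset T^*G$ be a connected submanifold on which $\Phi_l$ vanishes and all
Thimm functions are constant. Then $\omega|_S=0$.
\end{Proposition}

\PROOF Since Casimirs separate orbits, each $\Phi_i$ maps $S$ into a single
coadjoint orbit $(\cO_i,\Omega_i)$ of $K_i$. We claim that on $S$
\[ \omega=\Phi_0^*\Omega_0=\Phi_1^*\Omega_1=\dots=\Phi_l^*\Omega_l. \]
This suffices, because $\cO_l=\{0\}$. Recall that orbits of compact groups are
embedded, so a smooth map with image in an orbit is smooth as a map to that
orbit.

Every $K_0$-orbit in $T^*G$ meets $T_e^*G=\fg^*$. There $\Phi_0(p)=(p,-p)$, and
the diagonal of $G\times G$ acts by the coadjoint action. Hence
$\Phi_0^{-1}(\cO_0)$ is a single $K_0$-orbit. It contains $S$, and on it
$\omega=\Phi_0^*\Omega_0$ by (\ref{forms}).

For $i<l$, the connected set $\Phi_i(S)$ lies in a finite union of
$K_{i+1}$-orbits, and hence in one of them. On this orbit $\Omega_i$ is the
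pullback of $\Omega_{i+1}$ under restriction. Indeed, by (\ref{forms}) both forms
take the value $\lambda([\xi,\eta])$ on $(\xi\cdot\lambda,\eta\cdot\lambda)$ when
$\xi,\eta\in\fk_{i+1}$. Thus $\Phi_i^*\Omega_i=\Phi_{i+1}^*\Omega_{i+1}$ on $S$.
\QED

\section{\em Submersion metrics and biquotients}

We recall cotangent reduction, which is also the starting point of \cite{PS}.
Let $U$ act freely and isometrically on $Q$, and give $M=Q/U$ the submersion
metric. The zero set $Z\subset T^*Q$ of the moment map is the bundle of covectors
that annihilate the orbits. Each $p\in Z$ is the pullback of a unique covector
$\rho(p)$ of $M$. The map $\rho:Z\to T^*M$ is a surjective submersion whose fibers
are the $U$-orbits, and it is a linear isometry on each $Z\cap T_x^*Q$. A
$U$-invariant function $f$ on $T^*Q$ thus {\em descends} to the function $\bar f$
with $\bar f\circ\rho=f|_Z$, and the energy of $Q$ descends to that of $M$.

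\begin{Lemma}\label{reduction}
We have $\rho^*\omega_M=\omega|_Z$, and commuting invariant functions descend to
commuting functions.
\end{Lemma}

\PROOF The definition of the tautological forms gives $\rho^*\theta_M=\theta|_Z$,
whence the first claim. If $f$ is invariant, its Hamiltonian field $Y_f$ is
tangent to $Z$ by Noether's theorem. For $w$ tangent to $Z$,
\[ \omega_M(d\rho\,Y_f,d\rho\,w)=\omega(Y_f,w)=df(w)=d\bar f(d\rho\,w). \]
So $d\rho\,Y_f=Y_{\bar f}$, and $\{\bar f,\bar h\}\circ\rho=\{f,h\}|_Z$ for
invariant $f$ and $h$. \QED

\begin{Theorem}\label{biquotient}
Suppose that $U\subset G\times G$ acts freely on $G$ and is the last term of a
multiplicity free chain. Let $M=G/U$ and $d=\dim M$. Then some $d$ of the
descended Thimm functions are independent almost everywhere. In particular, the
metric induced on $M$ by a bi-invariant metric has a completely integrable
geodesic flow, with real analytic integrals that are polynomial in the momenta.
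\end{Theorem}

\PROOF Choose descended Thimm functions $f_1,\dots,f_r$ whose differentials are
independent at some point $y\in T^*M$, with $r$ as large as possible. A small
connected piece $S$ of their level set through $y$ is a manifold of dimension
$2d-r$, over which $\rho$ has a smooth section $\sigma$. By the maximality of $r$,
the differential of any descended Thimm function is a combination of
$df_1,\dots,df_r$ at each point of $S$. So all Thimm functions are constant on
$\sigma(S)\subset Z=\Phi_l^{-1}(0)$. Lemma \ref{reduction} and Proposition
\ref{isotropic} give
\[ \omega_M|_S=\sigma^*\omega=0. \]
Therefore $2d-r\le d$, that is, $r\ge d$.

The $f_i$ are real analytic, and they are polynomial in the momenta because
$\Phi_i$ and $\rho$ are linear on fibers. The analytic form
$df_1\wedge\dots\wedge df_d$ is nonzero at $y$, and hence almost everywhere. By
Lemma \ref{reduction}, the $f_i$ commute with each other and with the energy.
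\QED

\section{\em Biquotient and homogeneous examples}

To name the integrals, identify $T^*G$ with $TG$ by the bi-invariant metric. For
$v\in T_gG$ put $a=vg^{-1}$ and $b=g^{-1}v$. These are conjugate elements of
$\fg$, and $\Phi_0(v)=(a,-b)$. Note that the Casimirs of a product are generated
by those of its factors.

\begin{Example}\label{esch}{\rm
In $SU(n)$ let $L_j=S(U(j)\times U(1)^{n-j})$, so that $L_n=SU(n)$ and $L_1$ is
the diagonal torus $T$. After splitting off the center of its first member, the
Lie algebra pair of $L_j\supset L_{j-1}$ is that of
$SU(j)\supset S(U(j-1)\times U(1))$. Any torus $U\subset SU(n)\times SU(n)$ can be
conjugated into $T\times T$, and then
\[ L_n\times L_n\supset L_{n-1}\times L_{n-1}\supset\dots\supset T\times T\supset U \]
is a multiplicity free chain. So Theorem \ref{biquotient} applies whenever $U$
acts freely. For $n=3$ and $U$ a circle we get the Eschenburg spaces \cite{E}.}
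\end{Example}

\begin{Example}{\rm
The Gromoll--Meyer sphere \cite{GM} is the quotient of $Sp(2)$ by
\[ U=\{(\diag(q,1),\diag(q,q))\mid q\in Sp(1)\}. \]
Let $D=Sp(1)\times Sp(1)$ be the group of diagonal matrices in $Sp(2)$, and let
$\Delta=\{\diag(q,q)\}$. Conjugation of traceless Hermitian quaternionic
$2\times2$ matrices gives the usual double covering $Sp(2)\to SO(5)$. Here $D$ is
the stabilizer of $\diag(1,-1)$, and $\Delta$ is the stabilizer in $D$ of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Thus
$Sp(2)\supset D\supset\Delta$ covers $SO(5)\supset SO(4)\supset SO(3)$. Likewise
$Sp(1)\supset S^1$ covers $SO(3)\supset SO(2)$. By Lemma \ref{pairs} the chain
\[ Sp(2)\times Sp(2)\supset D\times D\supset (Sp(1)\times S^1)\times\Delta
   \supset (Sp(1)\times 1)\times\Delta\supset U \]
is multiplicity free, its last pair being isomorphic to $D\supset\Delta$. Theorem
\ref{biquotient} applies, and Theorem \ref{main} {\bf a)} is proved.

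The integrals can be listed. The set $Z$ is given by $a_{11}=b_{11}+b_{22}$. If
$S^1$ is generated by $i$, then on $Z$ every Thimm function is a polynomial in
\[ \re\tr a^2,\quad \re\tr a^4,\quad |a_{11}|^2,\quad |a_{22}|^2,\quad
   \re(ia_{22}),\quad |b_{11}|^2,\quad |b_{22}|^2. \]
Since $d=7$, these seven functions must be independent almost everywhere.}
\end{Example}

We turn to the homogeneous spaces $G/H$, where $G\supset L\supset H$ is one of
\[ \begin{array}{ll}
SU(3)\supset S(U(2)\times U(1))\supset T^2, & \\
SO(n+1)\supset SO(n)\supset SO(n-1), & n\ge2,\\
SU(n+1)\supset S(U(n)\times U(1))\supset SU(n), & n\ge1.
\end{array} \]
All these pairs are multiplicity free. By Lemma \ref{pairs} and Example
\ref{esch} we can also go from $G$ to the trivial group by multiplicity free
steps. Doing so in the first factor gives a multiplicity free chain
\[ G\times G\supset\dots\supset 1\times G\supset 1\times L\supset 1\times H. \]
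Let $\cF$ be the family of descended Thimm functions that come from the first
factor. They are functions of $a$, which descends to the moment map of $G$ on
$T^*(G/H)$. So they commute with all $G$-invariant functions. The energy $E_0$ of
the normal metric belongs to $\cF$.

As in \cite[Section 2]{PS} (see also \cite{MS}), we complete $\cF$ by one
invariant function. Taking $E$ below to be the energy of an invariant metric
proves Theorem \ref{main} {\bf b)}.

\begin{Proposition}\label{homogeneous}
Let $E$ be a $G$-invariant function on $T^*(G/H)$, polynomial in the momenta, and
let $d=\dim G/H$. There are $d$ real analytic functions, polynomial in the momenta
and independent almost everywhere, which commute with each other, with $\cF$ and
with $E$.
\end{Proposition}

\PROOF The Casimirs of $1\times G$ give members of $\cF$, as $b$ is conjugate to
$a$. Those of $1\times H$ give constants, as $b\perp\fh$ on $Z$. For the same
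reason, the projection of $b$ to $\fl$ lies in $\fm=\fl\cap\fh^\perp$. In each of
our cases, either $\fm$ is a line or $H$ is transitive on its unit sphere. So the
Casimirs of $1\times L$ give polynomials in a single $G$-invariant function $s$,
namely the linear coordinate or the squared norm of this projection.

By Theorem \ref{biquotient} there are thus $f_1,\dots,f_{d-1}\in\cF$ and
$f_d\in\cF\cup\{s\}$ which are independent almost everywhere. If the analytic form
$df_1\wedge\dots\wedge df_{d-1}\wedge dE$ is not identically zero, use
$f_1,\dots,f_{d-1},E$. Otherwise $dE$ is a combination of $df_1,\dots,df_{d-1}$ on
a dense set. Then $\{E,f_d\}=0$, and we use $f_1,\dots,f_d$. \QED

\section{\em Surface bundles and connected sums}

The next statement is Theorem \ref{main} {\bf c)}. The integrals are those of
\cite{PS}; we check their independence in coordinates. The surface $N$ may be any
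surface with a nontrivial isometric circle action.

\begin{Proposition}\label{bundle}
Let $S^1$ act freely and isometrically on an $n$-manifold $X$ whose geodesic flow
is completely integrable by $S^1$-invariant functions $f_1,\dots,f_n$. Then the
geodesic flow of $X\times_{S^1}N$ is completely integrable.
\end{Proposition}

\PROOF Let $E_X$ and $E_N$ be the energies of the factors. On $T^*X\times T^*N$
the invariant functions $f_1,\dots,f_n,E_N$ commute with each other and with
$E_X+E_N$. By Lemma \ref{reduction}, and because $\rho$ is a surjective
submersion, it is enough to show that their restrictions to $Z$ are independent
almost everywhere.

Away from its isolated fixed points, $N$ has local coordinates $(r,\psi)$ in which
the action is generated by $\partial_\psi$ and the metric is
$dr^2+\varphi(r)^2d\psi^2$. Let $J$ be the moment map of $S^1$ on $T^*X$. Then $Z$
is the graph $p_\psi=-J(p)$ over the variables $p\in T^*X$, $r$, $\psi$, $p_r$. On
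it the $f_i$ depend only on $p$, while
\[ E_N=\tfrac12\bigl(p_r^2+J(p)^2/\varphi(r)^2\bigr). \]
So the $n+1$ functions are independent wherever the $f_i$ are independent and
$p_r\ne0$. \QED

\begin{Example}\label{fibers}{\rm
The hypothesis holds for all the manifolds $X$ used in \cite{PS}.

First let $X$ be $SU(n)$ with any freely acting circle in $SU(n)\times SU(n)$, or
$SO(n)$ with the circle $SO(2)\times1$, the metric being bi-invariant. Example
\ref{esch} and Lemma \ref{pairs} provide a multiplicity free chain ending in
$S^1\supset1$. Its Thimm functions are $S^1$-invariant, and Theorem
\ref{biquotient} applies with $U=1$. This gives in particular the surface bundles
over Eschenburg spaces.

Next let $X$ be the round sphere $S^{2n+1}=SU(n+1)/SU(n)$ with the Hopf action, or
the normal homogeneous space $SO(n+1)/SO(n-1)$ with the right action of $SO(2)$.
Let $g_t$ be the metric obtained by scaling the circle orbits by $t>0$. The moment
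map $J$ of the circle is $G$-invariant, and the energy of $g_t$ is a linear
combination of $E_0$ and $J^2$. Proposition \ref{homogeneous} with $E=J$ gives
functions commuting with $E_0$ and $J$. They are $S^1$-invariant integrals for
every $g_t$. For $X=S^{2n+1}$ and $N=S^2$ with its standard rotation, the quotient
is $\CP^{n+1}\#-\CP^{n+1}$.

Finally let $X=SU(2)$ with a left invariant metric and the diagonal circle acting
on the left. The moment map of this circle lies in $\cF$, so we may apply
Proposition \ref{homogeneous} with $E$ equal to the energy.}
\end{Example}

\begin{Example}{\rm
We recall the metrics on connected sums from \cite{C} and
\cite[Section 5]{PS}. Give the unit disk $D^2\subset\mathbf{C}$ a metric
$dr^2+\varphi(r)^2d\psi^2$ with $\varphi$ constant near the boundary, and put
\[ W=(S^{2n+1},g_t)\times_{S^1}D^2. \]
This is $\CP^{n+1}$ with a ball removed, and its metric is a product near the
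boundary. Identify $\partial W$ with $S^{2n+1}$ by $z\mapsto[z,1]$ and let
$\tau(z)=\bar z$. For $n$ even $\tau$ reverses orientation, and $W\cup_\tau W$ is
$\CP^{n+1}\#\CP^{n+1}$ with the metric in question.

Complex conjugation is an isometry of both $(S^{2n+1},g_t)$ and $D^2$, and it
reverses both circle actions. So $[z,w]\mapsto[\bar z,\bar w]$ is an isometry of
$W$, equal to $\tau\times\mathrm{id}$ on a collar of the boundary. Applying it to
one of the two copies of $W$ gives an isometry
\[ W\cup_\tau W\;\cong\;W\cup_{\mathrm{id}}W\;=\;(S^{2n+1},g_t)\times_{S^1}N, \]
where $N$ is the sphere of revolution obtained by doubling $D^2$. The right side
is covered by Proposition \ref{bundle} and Example \ref{fibers}. This proves
{\bf d)} and completes the proof of Theorem \ref{main}.}
\end{Example}

\end{document}
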